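\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\def\C{{\mathbb C}}\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}\def\Q{{\mathbb Q}}
\def\fa{{\mathfrak a}}\def\fb{{\mathfrak b}}\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}\def\fk{{\mathfrak k}}\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}\def\fp{{\mathfrak p}}\def\fq{{\mathfrak q}}
\def\ft{{\mathfrak t}}
\def\aq{\fa_{\rm q}}\def\aP{\fa_{P{\rm q}}}
\def\aF{\fa_{F{\rm q}}}\def\aG{\fa_{G{\rm q}}}
\def\DX{{\mathbb D}(X)}\def\nE{E^\circ}
\def\cA{{\mathcal A}}\def\cB{{\mathcal B}}\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}\def\cE{{\mathcal E}}\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}\def\cJ{{\mathcal J}}\def\cL{{\mathcal L}}
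\def\cS{{\mathcal S}}\def\cY{{\mathcal Y}}\def\cZ{{\mathcal Z}}
\def\Ps{{\mathcal P}_\sigma}\def\PW{{}^P{\mathcal W}}
\def\Re{{\rm Re}\,}
\def\inp#1#2{\langle #1,#2\rangle}
\def\hinp#1#2{\langle #1\,|\,#2\rangle}

\begin{document}
\title{The Plancherel decomposition of the full Schwartz space\\
of a reductive symmetric space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Fourier transform of a reductive symmetric space is a
topological isomorphism from the Schwartz space onto an explicit space of
rapidly decreasing functions, with no assumption of $K$-finiteness. This
extends the spherical Plancherel theorem of van den Ban--Schlichtkrull and
Delorme. The result is derived from a sharper one: decay of order $k$
corresponds to $k$ derivatives in the spectral parameter, up to a
logarithmic term. Along the way we control the poles and the size of the
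normalized Eisenstein integrals for all $K$-types at once.
\end{abstract}
\tableofcontents

\section{Introduction}
In this paper we describe the image under the Fourier transform of the whole
Schwartz space $\cC(X)$ of a reductive symmetric space $X=G/H$. The group $G$
belongs to Harish-Chandra's class, and $H$ is open in the fixed point group
of an involution $\sigma$. No further hypothesis is made on either group.

Let $K$ be a $\sigma$-stable maximal compact subgroup and $\tau$ a finite
dimensional unitary representation of $K$. Each $\sigma$-parabolic subgroup
$P$ has a normalized Eisenstein integral $\nE(P:\nu)$, which defines a
Fourier transform $\cF_P$ of $\tau$-spherical functions and a wave packet
transform $\cJ_P$. The main theorem of E.P.\ van den Ban and H.\
Schlichtkrull in \cite{BS1}, Thm.~23.1, decomposes the space $\cC(X:\tau)$ of
$\tau$-spherical Schwartz functions by means of these transforms. P.\ Delorme
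\cite{Del} proved an equivalent theorem by another method, building on joint
work with J.\ Carmona \cite{CD}. The $L^2$-statements can be summed over the
$K$-types, and this gives the decomposition of $L^2(X)$, see \cite{BS2} and
\cite{Del}. The statements about Schwartz functions cannot be summed in this
way, since the estimates behind them depend on $\tau$ in an unspecified
manner. In particular, they do not tell whether the projection of a Schwartz
function onto the discrete part of $L^2(X)$ is again a Schwartz function.

For the group itself, the passage from Harish-Chandra's $K$-finite theorem
\cite{HC3} to the full Schwartz space is a theorem of J.\ Arthur \cite{Art}.
For Riemannian symmetric spaces see M.\ Eguchi \cite{Eg}. For general $X$ we
know of no such result. The tempered estimates and wave packet theorems of
\cite{Bps2}, \cite{BCD}, \cite{BS1} and the polynomial estimates of
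\cite{BSc} all concern a fixed $\tau$. The recent paper \cite{PS} treats
$K$-invariant functions in split rank one. On hyperbolic spaces, the Abel
transform of Schwartz functions that are not $K$-finite is studied in
\cite{AFJ}.

We prove three results. Let $|\tau|$ measure the size of the highest weights
of $\tau$, put $\omega(\nu)=|\tau|+|\nu|$, and let $l$ be the radial distance
on $X$.

The first result, Theorem \ref{t:tempered}, says that $\nE(P:\nu)$ is
holomorphic on a tube $|\Re\nu|<\varepsilon$ that does not depend on $\tau$,
and that the constants in its tempered estimates grow polynomially with
$|\tau|$. The second, Theorem \ref{t:weighted}, consists of the inequalities
\begin{align*}
\|\cF_Pf\|_{H^k}&\le C_k\big(\|(1+l)^kf\|+\|(\log\omega)^k\cF_Pf\|\big),\\
\|(1+l)^k\cJ_P\varphi\|&\le
C_k\big(\|\varphi\|_{H^k}+\|(\log\omega)^k\varphi\|\big).
\end{align*}
Here $\|\cdot\|$ is the $L^2$-norm, $H^k$ is the Sobolev space in the
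variable $\nu$, and $C_k$ is independent of $\tau$. The same order $k$
appears on both sides, and the logarithm in the second inequality is
unavoidable. The third result, Theorem \ref{t:main}, is the Plancherel theorem
for $\cC(X)$. All the Plancherel projections act continuously on $\cC(X)$, and
the Fourier transform is a topological isomorphism
$$
\cC(X)\;\simeq\;\bigoplus_{[P]}\;\cS(i\aP^*,\cH_P^\infty)^{W(\aP)},
$$
where $\cH_P^\infty$ is the space of $K$-smooth vectors in the compact
picture of the series of representations attached to $P$.

The proof takes the results of \cite{BS1} as its input. The Plancherel formula
supplies one estimate that is uniform in $\tau$ from the outset, namely an
$L^2$-bound for the Eisenstein integral on $\Re\nu=0$. It is recorded in
Section \ref{s:first}. In Section \ref{s:shift} we tensor with finite
dimensional representations to relate $\nE(P:\nu)$ to $\nE(P:\nu\pm\mu)$, for
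certain real $\mu$. This transports the bound to $\Re\nu=\pm\mu$. To
interpolate between these bounds, the poles in between have to be controlled.
In Section \ref{s:poles} we show that they lie in a fixed configuration of
hyperplanes and have bounded order. The interpolation is carried out in
Section \ref{s:tempered}. In Section \ref{s:wave} we deduce that wave packets
of holomorphic functions decay exponentially, at a rate independent of $\tau$.
In Section \ref{s:weighted} the exponential estimates are combined with the
$L^2$-theory to give the two inequalities above. Section \ref{s:main} contains
the summation over the $K$-types.

Several of the tools are borrowed. Functional equations obtained by tensoring
go back to D.\ Vogan and N.\ Wallach \cite{VW}, and were developed for
symmetric spaces and Whittaker integrals in \cite{Bps2} and \cite{BW}.
Difference equations also occur in Arthur's work on the group. The
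differential equation in Section \ref{s:wave} comes from Harish-Chandra's
theory of the constant term \cite{HC2}; an approximation by the constant term
that is uniform in the infinitesimal character is proved in \cite{DKS}. The
truncation in Section \ref{s:weighted} is in the spirit of J.-Ph.\ Anker
\cite{Ank}.

\section{Notation and preliminaries}\label{s:notation}
Our notation and our normalization of measures are those of \cite{BS1}. Thus
$\theta$ is the Cartan involution,
$\fg=\fk\oplus\fp=\fh\oplus\fq$, and $\aq$ is maximal abelian in
$\fp\cap\fq$, with root system $\Sigma$ and Weyl group $W$. The set of
$\sigma\theta$-stable parabolic subgroups $P=M_PA_PN_P$ containing $\exp\aq$
is denoted by $\Ps$. We put $\aP=\fa_P\cap\fq$ and write $\Sigma(P)$ for the
set of roots in $\fn_P$. The finite set $\PW\subset N_K(\aq)$ parametrizes the
open $H$-orbits on $P\backslash G$, and $X_{P,v}=M_P/M_P\cap vHv^{-1}$ for
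$v\in\PW$. The standard parabolic subgroups $P_F$ are indexed by the subsets
$F$ of a set $\Delta$ of simple roots, and $P_0=P_\emptyset$.

Let $\fb\supset\aq$ be a Cartan subspace of $\fq$, with root system
$\Sigma(\fb)$, Weyl group $W(\fb)$ and Harish-Chandra isomorphism
$\gamma:\DX\to S(\fb)^{W(\fb)}$. An {\em eigenfunction with parameter}
$\lambda\in\fb_\C^*$ is a smooth solution of $Df=\gamma(D:\lambda)f$,
$D\in\DX$. The invariant form $B$ extends the Killing form of $[\fg,\fg]$ and
is positive definite on $\fb_\R=i(\fb\cap\fk)\oplus\aq$. We write
$\inp\cdot\cdot$ for the dual complex bilinear form. It takes rational values
on pairs of roots, and every element of $\Sigma$ has the form
$\frac12(\beta-\theta\beta)$ with $\beta\in\Sigma(\fb)$. The Casimir operator
$\Omega$ satisfies
$\gamma(\Omega:\lambda)=\inp\lambda\lambda-|\rho_\fb|^2$. Let $\Omega_K$ be
the Casimir operator of $K$, with the sign that makes it non-negative, and put
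$$
\cD=1-\Omega+2\Omega_K,\qquad |\tau|=3+\|\tau(\Omega_K)\|^{1/2},\qquad
\omega(\nu)=|\tau|+|\nu|.
$$
Then $\cD=1-\sum X_i^2$ for an orthonormal basis $X_i$ of $\fg$. It acts on
functions through the left regular representation $L$.

For $k\in K$ and $a\in\exp\aq$ we put $l(kaH)=|\log a|$ and
$\Theta_0(kaH)=\min_R a^{-\rho_R}$, where $R$ runs over the minimal elements
of $\Ps$. The difference $l(gx)-l(x)$ is bounded when $g$ stays in a compact
set. The Jacobian of the decomposition $G=K\exp(\aq)H$ is
$O(\Theta_0^{-2})$, and it is comparable to $\Theta_0^{-2}$ at any fixed
positive distance from the walls. In particular,
$e^{-\delta l}\Theta_0\in L^2(X)$ for all $\delta>0$. The Schwartz space
$\cC(X)$ is the Fr\'echet space defined by the $L^2$-seminorms
$\|(1+l)^kL_uf\|$, for $k\in\N$ and $u\in U(\fg)$. By \cite{Bps2}, \S17, this
agrees with the definition by supremum norms used in \cite{BS1}.

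Let $\cA_2(X_{P,v}:\tau)$ be the discrete part of the space of square
integrable $\tau|_{K\cap M_P}$-spherical functions on $X_{P,v}$. It is finite
dimensional and consists of Schwartz functions. Put
$\cA_{2,P}(\tau)=\bigoplus_{v\in\PW}\cA_2(X_{P,v}:\tau)$. The Eisenstein
integral $\nE(P:\nu:x)=\nE_\tau(P:\nu:x)$ is a linear map
$\cA_{2,P}(\tau)\to V_\tau$, meromorphic in $\nu\in(\aP^*)_\C$, and
$$
\cF_Pf(\nu)=\int_X\nE(P:-\bar\nu:x)^*f(x)\,dx,\qquad
\cJ_P\varphi(x)=\int_{i\aP^*}\nE(P:\nu:x)\varphi(\nu)\,d\nu .
$$
If $\aP=0$, the last integral is evaluation at $0$. We shall use the following
facts, each of which concerns a fixed $\tau$. The numbers refer to \cite{BS1}.

\begin{enumerate}
\item[(E1)] (Cor.~14.4, Cor.~14.5, Lemma 16.4.) The space $\cA_{2,P}(\tau)$ is
the orthogonal sum of joint eigenspaces $\cA_{2,P}(\tau:\Lambda)$ for the
invariant differential operators of the spaces $X_{P,v}$. Here $\Lambda$ runs,
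modulo the centralizer $W_P(\fb)$ of $\aP$, through a finite
$W_P(\fb)$-stable set ${\rm L}_P(\tau)\subset\fb_\R^*$ orthogonal to $\aP^*$.
If $\psi\in\cA_{2,P}(\tau:\Lambda)$, then $\nE(P:\nu)\psi$ is an eigenfunction
with parameter $\Lambda+\nu$.

\item[(E2)] (Thm.~6.11, Prop.~13.6.) A family $f_\nu$ in the space
$\cE^{\rm hyp}_P(X:\tau)$ is determined by the coefficients of
$a^{\nu-\rho_P}$ in the expansions of $f_\nu(mav)$ along $P$, for $v\in\PW$ and
generic $\nu$. The family $\nE(P:\nu)\psi$ is the member of this space whose
coefficients are $\psi_v(m)$.

(Defs.~6.1 and 6.6, Remarks 6.2 and 6.10.) Let $f_\nu$ be a meromorphic family
of $\tau$-spherical eigenfunctions on $X$ with parameter $\Lambda+\nu$, singular
along a locally finite set of hyperplanes $\inp\nu\alpha=c$,
$\alpha\in\Sigma(P)$. It belongs to $\cE^{\rm hyp}_P(X:\tau)$ if there is a
finite set $\cY\subset\aq^*$, orthogonal to $\aP^*$, such that along every
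minimal $R\in\Ps$
\begin{equation}\label{e:expansion}
f_\nu(ma)=\sum_{s\in W/W_P}a^{s\nu-\rho_R}\sum_\xi
a^{-\xi}q_{s,\xi}(\log a,\nu,m),
\end{equation}
with $\xi\in-sW_P\cY+\N\Sigma(R)$ and with convergence as in Def.~6.1.

\item[(E3)] (Prop.~13.14, Thm.~18.8.) The singular set of $\nE(P:\cdot)$ is a
locally finite union of hyperplanes $\inp\nu\alpha=c$, with
$\alpha\in\Sigma(P)$ and $c\in\R\setminus\{0\}$. On a tube with bounded base,
$L_u\nE(P:\nu:x)$ has polynomial growth in $\nu$ after multiplication by a
suitable product of affine functions.

\item[(E4)] (Lemma 13.12, Prop.~18.1, Thm.~18.3.) If $P$ and $Q$ are associated
and $s\in W(\fa_{Q{\rm q}}|\aP)$, then
$\nE(P:\nu)=\nE(Q:s\nu)C^\circ_{Q|P}(s:\nu)$, where $C^\circ_{Q|P}(s:\nu)$ is
meromorphic, and unitary for imaginary $\nu$. Conjugation of $P$ and $\nu$ by
an element of $W$, or a change of $\PW$, only changes $\nE(P:\nu)$ by a
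constant unitary factor.

\item[(E5)] (Props.~17.1 and 17.4.) Let $R\in\Ps$ be minimal, let $Y$ lie in
its closed chamber, and let $b\in\exp\aq$. For $\nu\in i\aP^*$ outside finitely
many hyperplanes, $e^{t\rho_R(Y)}\nE(P:\nu:b\exp tY)$ differs by $o(1)$, as
$t\to\infty$, from a linear combination of the functions $e^{t\nu(Z)}$ with
$Z\in WY\cap\aP$.

\item[(E6)] (Prop.~19.6, Thms.~20.3, 22.3 and 23.4.) The transforms $\cF_P$ and
$\cJ_P$ map Schwartz functions to Schwartz functions, and they extend to
mutually adjoint operators of norm at most $1$ between the $L^2$-spaces. With
$W_P^*$ the normalizer of $\aP$ in $W$,
\begin{equation}\label{e:inversion}
\sum_{[P]}\,[W:W_P^*]\,\cJ_P\cF_P=I,
\end{equation}
the sum being over the classes of associated parabolic subgroups. If $P$ and
$Q$ are not associated, then $\cF_Q\cJ_P=0$. The operator
$[W:W_P^*]\cF_P\cJ_P$ is the orthogonal projection onto the image of $\cF_P$,
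and this image consists of the $L^2$-functions with
\begin{equation}\label{e:symmetry}
\varphi(s\nu)=C^\circ_{P|P}(s:\nu)\varphi(\nu),\qquad (s\in W(\aP)).
\end{equation}
\end{enumerate}

{\em In the rest of the paper, all constants are independent of $\tau$ and
$\Lambda$.} The values of $C$, $n$ and $N$ may change from one occurrence to
the next.

\section{Initial estimates}\label{s:first}
This section collects the uniform information that can be read off from the
description of the discrete series and from the Plancherel formula.

We use the following part of the theorem of T.\ Oshima and T.\ Matsuki,
\cite{OM}, p.~359. {\em If a reductive symmetric space has discrete series, then
it has a compact Cartan subspace $\ft$, and there is an integer $N_1\ge1$ such
that each discrete series parameter has a Weyl conjugate $\Lambda$ for which
$N_1\Lambda$ exponentiates to a character of $\exp\ft$.} For connected
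semisimple groups this is contained in parts (i) and (iii) of that theorem. The
reduction to this case is given in the proof of \cite{BS1}, Thm.~16.1. It
involves only a compact central torus and finite coverings, so it preserves the
statement.

\begin{lemma}\label{l:lattice}
\begin{enumerate}
\item[\rm(a)] There is an $N\ge1$ such that $\inp\Lambda\beta\in\frac1N\Z$ for
all $P$, $\tau$, $\Lambda\in{\rm L}_P(\tau)$ and
$\beta\in\Sigma(\fb)\cup\Sigma$.
\item[\rm(b)] If $\Lambda\in{\rm L}_P(\tau)$, then
$|\Lambda|^2\le\|\tau(\Omega_K)\|+|\rho_\fb|^2$. The set ${\rm L}_P(\tau)$ has
at most $C|\tau|^{\dim\fb}$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda$ come from $X_{P,v}$, and let $\ft$ be a compact Cartan subspace
for that space. By \cite{BS1}, Lemma 16.4, we may transport $\Lambda$ to
$\ft\oplus\aP$ by a fixed inner automorphism of $\fg_\C$. After Weyl
conjugation, $N_1\Lambda$ exponentiates to $\exp\ft$. In particular, all
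$\Lambda$ lie in finitely many fixed lattices.

Let $H_\beta$ be the vector dual to a root $\beta$ of $\ft\oplus\aP$. The
element $Z=H_\beta+\theta H_\beta$ lies in $i\ft\cap[\fg,\fg]_\C$, and
${\rm ad}\,Z$ has rational eigenvalues. The analytic subgroup with Lie algebra
$[\fg,\fg]$ has finite center, so $\exp(2\pi iN_2Z)=e$ for some $N_2\ge1$. Hence
$2N_1N_2\inp\Lambda\beta=N_1N_2\Lambda(Z)$ is an integer, which proves (a).

The Casimir operator of $M_P$ acts on the $\Lambda$-eigenspace by
$|\Lambda|^2-|\rho_\fb|^2+|\rho_P|^2$. It is the sum of the Casimir operator of
$K\cap M_P$ and of squares of elements of $\fm_P\cap\fp$. The first is bounded
by $\|\tau(\Omega_K)\|$ on spherical functions, and the squares are
non-positive on Schwartz functions. This gives the inequality in (b). The last
assertion follows by counting lattice points.
\end{proof}

The next lemma is a form of J.\ Bernstein's invariant Sobolev lemma \cite{Ber}.

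\begin{lemma}\label{l:sobolev}
For each $u\in U(\fg)$ there are $n$ and $C$ such that
$$
\|L_uf\|\le C\|\cD^nf\|,\qquad \|L_uf(x)\|\le C\,\Theta_0(x)\,\|\cD^nf\|,
$$
for all $x\in X$ and all Schwartz functions $f$ with values in a finite
dimensional Hilbert space.
\end{lemma}

\begin{proof}
It suffices to treat scalar functions. The first inequality holds for the
smooth vectors of any unitary representation, see \cite{Nel}. Let $O=O^{-1}$ be
a compact $K$-biinvariant neighborhood of $e$ in $G$ that contains the
exponential of the unit ball of $\aq$. Each unit ball in $\aq$ contains a ball
of fixed radius at a fixed distance from the walls. Hence
${\rm vol}(Ox)\ge C^{-1}\Theta_0(x)^{-2}$. If $h\ge0$ and $y\in Ox$, then
$\int_Oh(gx)\,dg\le\int_{O^2}h(gy)\,dg$. Integration over $y$ gives
$$
\int_Oh(gx)\,dg\le C\,\Theta_0(x)^2\int_Xh(y)\,dy .
$$
Now apply the Sobolev inequality on $O$ to $g\mapsto L_uf(gx)$, and then the
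first inequality.
\end{proof}

\begin{prop}\label{p:first}
For $k\in\N$ and $\varphi\in\cS(i\aP^*)\otimes\cA_{2,P}(\tau)$ we have
\begin{equation}\label{e:DJ}
\|\cD^k\cJ_P\varphi\|\le C_k\|\omega^{2k}\varphi\| .
\end{equation}
For each $u\in U(\fg)$ there are $n$ and $C$ such that, for such $\varphi$, all
$x\in X$, and all unit vectors $\psi\in\cA_{2,P}(\tau)$ and $\eta\in V_\tau$,
\begin{gather}
\|L_u\cJ_P\varphi(x)\|\le C\,\Theta_0(x)\,\|\omega^n\varphi\|,
\label{e:Jpoint}\\
\int_{i\aP^*}|\hinp{L_u\nE(P:\nu:x)\psi}\eta|^2\,\omega(\nu)^{-2n}\,d\nu
\le C\,\Theta_0(x)^2.\label{e:axis}
\end{gather}
\end{prop}

\begin{proof}
On $\tau$-spherical functions $\cD=1-\Omega+2\tau(\Omega_K)$, with commuting
terms. By (E1) and Lemma \ref{l:lattice}(b), $\Omega$ acts on wave packets
through a multiplier of norm at most $C\omega^2$. Thus (\ref{e:DJ}) follows from
(E6), and (\ref{e:Jpoint}) follows by Lemma \ref{l:sobolev}. Applying
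(\ref{e:Jpoint}) to $\varphi=\chi\psi$, for all $\chi\in C_c^\infty(i\aP^*)$, we
obtain (\ref{e:axis}) by duality.
\end{proof}

\section{Shift relations for the Eisenstein integral}\label{s:shift}
In this section we compare Eisenstein integrals at parameters that differ by a
real vector. Let $P$ be standard. We call $\mu\in\aP^*$ a {\em shift} if
$\mu\in\aG^*$, or if $\mu=4\rho_Q$ for a proper $Q\in\Ps$ containing $P$. The
shifts span $\aP^*$.

To a shift $\mu$ we attach a finite dimensional representation $(\pi,V_\pi)$ of
$G$. If $\mu\in\aG^*$, it is the positive character with differential $\mu$. If
$\mu=4\rho_Q$, let $d=\dim\fn_Q$, and let $V_\pi$ be the submodule of
$\wedge^d\fg_\C\otimes\wedge^d\fg_\C$ generated by the line
$\wedge^d\fn_Q\otimes\wedge^d\fn_Q$. In both cases $V_\pi$ is irreducible under
$\fg$ and has an inner product with $\pi(g)^*=\pi(\theta g)^{-1}$. It is
generated by a unit vector $e_\mu$ of weight $\mu$ that is fixed by $M_PN_P$.

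There are unit vectors $e_H$ and $e_K$, fixed by $H$ and $K$ respectively, such
that
$$
\hinp{e_\mu}{e_K}\ne0,\qquad c_v:=\hinp{\pi(v)e_H}{e_\mu}\ne0\quad(v\in\PW).
$$
Indeed, for $\mu=4\rho_Q$ the linear forms $y\otimes z\mapsto B(\sigma y,z)$ and
$y\otimes z\mapsto B(\theta y,z)$ are invariant under $H$ and $K$ respectively.
They do not vanish on $\pi(v)^{-1}e_\mu$, for $v\in N_K(\aq)$, because both
involutions map ${\rm Ad}(v)^{-1}\fn_Q$ to the opposite nilradical. We put
$$
\Phi(gH)=\pi(g)e_H\in V_\pi,\qquad
\Psi(gH)=\hinp{\pi(g)^{-1}\,\cdot\,}{e_H}\in V_\pi^* .
$$
These functions and their left derivatives are $O(e^{|\mu|l})$.

Let $\Pi$ be the set of $\fb$-weights of $V_\pi$. It is $W(\fb)$-stable. Since
$V_\pi=U(\bar\fn_P)e_\mu$, the difference $\mu-\eta$ is non-zero on $\aP$ for
$\eta\in\Pi\setminus\{\mu\}$. For $\lambda\in\fb_\C^*$ define
$$
\cZ(\lambda)=\prod_{\eta\in\Pi\setminus\{\mu\}}
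\big(\Omega-\gamma(\Omega:\lambda+\eta)\big),\qquad
b_+(\lambda)=\prod_{\eta\in\Pi\setminus\{\mu\}}
\inp{\mu-\eta}{2\lambda+\mu+\eta}.
$$
Thus $b_+(\lambda)=\gamma(\cZ(\lambda):\lambda+\mu)$.

\begin{lemma}\label{l:translation}
There is a polynomial $b_-$ on $\fb_\C^*$ such that, for every eigenfunction $f$
with parameter $\lambda$,
\begin{enumerate}
\item[\rm(a)] $\cZ(\lambda)(f\Phi)$ is an eigenfunction with parameter
$\lambda+\mu$;
\item[\rm(b)] $\Psi\,\cZ(\lambda)(f\Phi)=b_-(\lambda)f$.
\end{enumerate}
Up to non-zero constants, $b_+$ and $b_-$ are products of factors
$\inp\lambda\beta+r$, where $r\in\Q$ and where $\beta\in\Z\Sigma(\fb)$ is
non-zero on $\aP$.
\end{lemma}

\begin{proof}
For $\mu\in\aG^*$ this is clear, with $\cZ=b_\pm=1$. Let $\mu=4\rho_Q$. We
verify the identities on the compact dual. Let $U$ be a product of a simply
connected compact group and a torus, with Lie algebra $\fk+i\fp$ and such that
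$\sigma$ lifts to $U$. Put $X^u=U/(U^\sigma)_e$. The algebra of invariant
differential operators on $X^u$ is canonically $\DX$, and $\Phi$ and $\Psi$ are
defined on $X^u$ as well.

Consider a sum $T$ of operators $f\mapsto D_1(\Phi\,D_2f)$, with
$D_1,D_2\in\DX$. On both $X$ and $X^u$ it is given by one and the same formula
$Tf(g)=\pi(g)\sum_jR_{u_j}f(g)\,e_j$, where $e_j$ is a basis of $V_\pi$ and
$u_j\in U(\fg)$. If $T$ kills the $U$-finite functions on $X^u$, then all $u_j$
lie in $U(\fg)\fh$, and so $T=0$ on $X$.

Choose a positive system for $\Sigma(\fb)$ compatible with $P$. By the
Cartan--Helgason theorem, \cite{Hel}, Ch.~V, \S4, the $U$-finite functions on
$X^u$ form the sum of irreducible modules $V_\kappa$, whose highest weights
$\kappa$ are Zariski dense in $\fb_\C^*$. The functions in $V_\kappa$ have
parameter $\kappa+\rho_\fb$. If $f\in V_\kappa$, the components of $f\Phi$ are
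matrix coefficients of $V_\kappa\otimes V_\pi$. Hence, for every
$\lambda\in W(\fb)(\kappa+\rho_\fb)$, the function $f\Phi$ is a sum of
eigenfunctions with parameters $\lambda+\eta$, $\eta\in\Pi$. Thus (a) holds for
these $f$ and $\lambda$.

Let $D\in\DX$, and let $h_i$ be a basis of $S(\fb)$ over $S(\fb)^{W(\fb)}$.
Expanding polynomials in $\lambda$ in this basis, we find operators $T_i$ of the
above kind such that
$$
\big(D-\gamma(D:\lambda+\mu)\big)\cZ(\lambda)(f\Phi)=\sum_ih_i(\lambda)\,T_if
$$
for every $\lambda$ and every eigenfunction $f$ with parameter $\lambda$, on $X$
or on $X^u$. If $f\in V_\kappa$, the left-hand side vanishes for all
$\lambda=w(\kappa+\rho_\fb)$. The matrix $h_i(w(\kappa+\rho_\fb))$ is
invertible, since $\kappa+\rho_\fb$ is regular. Hence $T_if=0$. It follows that
$T_i=0$ on $X$, and (a) is proved.

The operator $f\mapsto\Psi\cZ(\lambda)(f\Phi)$ is an element of $\DX$ that
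depends polynomially on $\lambda$ and is the same for $X$ and $X^u$. This gives
(b). To compute $b_-$, let $e^\kappa\in V_\kappa$ be a spherical unit vector,
and evaluate (b) at the origin of $X^u$ for the zonal spherical function in
$V_\kappa$. We find $b_-(\kappa+\rho_\fb)=b_+(\kappa+\rho_\fb)|t|^2$, where
$t\,e^{\kappa+\mu}$ is the projection of $e^\kappa\otimes e_H$ onto the Cartan
component $V_{\kappa+\mu}$ of $V_\kappa\otimes V_\pi$. The component of
$e^\kappa$ along the highest weight line has squared length
${\bf c}(\kappa+\rho_\fb)$, where ${\bf c}$ is the Harish-Chandra $c$-function
of $\Sigma(\fb)$; see \cite{Hel}, Ch.~V, \S4. Pairing with the highest weight
vector of $V_{\kappa+\mu}$ therefore determines $|t|^2$, and by Zariski density
$$
b_-(\lambda)=b_+(\lambda)\,{\bf c}(\mu+\rho_\fb)\,
{\bf c}(\lambda)/{\bf c}(\lambda+\mu).
$$
The numbers $\inp\mu\beta/\inp\beta\beta$, $\beta\in\Sigma(\fb)$, are integers.
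By the Gindikin--Karpelevi\v c formula, \cite{Hel}, Ch.~IV, Thm.~6.14, it
follows that ${\bf c}(\lambda)/{\bf c}(\lambda+\mu)$ is a constant times a
quotient of products of factors $\inp\lambda\beta+r$, with $r\in\Q$ and
$\inp\mu\beta\ne0$. This proves the last assertion.
\end{proof}

\begin{rem}
The quotient $b_-/b_+$ is the top coefficient in the recurrence formula for
zonal spherical functions of L.\ Vretare \cite{Vre}.
\end{rem}

\begin{prop}\label{p:shift}
For $\psi\in\cA_{2,P}(\tau:\Lambda)$ there exist
$\psi^+\in\cA_{2,P}(\tau:\Lambda)$ and
$\psi^-\in\cA_{2,P}(\tau\otimes\pi:\Lambda)$, of norm at most $C\|\psi\|$, such
that
\begin{align}
b_+(\Lambda+\nu)\,\nE_\tau(P:\nu+\mu)\psi
&=\cZ(\Lambda+\nu)\big[\hinp\Phi{e_K}\,\nE_\tau(P:\nu)\psi^+\big],
\label{e:up}\\
b_-(\Lambda+\nu)\,\nE_\tau(P:\nu)\psi
&=b_+(\Lambda+\nu)\,(I\otimes\Psi)\,\nE_{\tau\otimes\pi}(P:\nu+\mu)\psi^- .
\label{e:down}
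\end{align}
\end{prop}

\begin{proof}
Put $\psi^-_v=\psi_v\otimes c_ve_\mu$. Since $e_\mu$ is $M_P$-fixed, $\psi^-$
lies in $\cA_{2,P}(\tau\otimes\pi:\Lambda)$. Define a family $g$ of
$\tau\otimes\pi$-spherical functions by
$$
g_{\nu+\mu}=\cZ(\Lambda+\nu)\big[\nE_\tau(P:\nu)\psi\otimes\Phi\big].
$$
We claim that
\begin{equation}\label{e:claim}
g_{\nu+\mu}=b_+(\Lambda+\nu)\,\nE_{\tau\otimes\pi}(P:\nu+\mu)\psi^- .
\end{equation}

We first check that $g\in\cE^{\rm hyp}_P(X:\tau\otimes\pi)$. By Lemma
\ref{l:translation}(a), $g_\nu$ is an eigenfunction with parameter
$\Lambda+\nu$. Let $R$ be minimal. The function $\Phi(ma)$ is a finite sum of
exponentials in $a$, and the radial part of $\Omega$ can be applied termwise to
expansions of the form (\ref{e:expansion}), see \cite{BSan}, \S\S4 and 7.
Therefore $g$ has an expansion (\ref{e:expansion}), with the required
convergence, in which $\xi$ runs through a finite union of translates of
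$\N\Sigma(R)$.

Fix $s$, and let $\xi$ be minimal subject to $q_{s,\xi}\ne0$. For generic $\nu$
the exponent $s\nu-\xi-\rho_R$ of $g_\nu$ is leading, so that
$s\nu-\xi\in W(\fb)(\Lambda+\nu)|_{\aq}$; see \cite{BS1}, Lemma 15.6 and the
proof of Thm.~15.12. As $W(\fb)$ is finite, there is a single $t\in W(\fb)$ with
$t\Lambda|_{\aq}=-\xi$ and $t\nu|_{\aq}=s\nu$ for all $\nu$. Comparison of
lengths shows that $t\nu=s\nu$. Since $\Lambda\perp\aP^*$, it follows that
$s^{-1}\xi\perp\aP^*$. The condition in (E2) thus holds if $\cY$ is the set of
all $W$-conjugates of elements of $W(\fb)\Lambda|_{\aq}$ that are orthogonal to
$\aP^*$.

Along $P$ the function $\Phi(mav)$ equals $c_va^\mu e_\mu$ plus terms with lower
exponents. Hence, for generic $\nu$, the function $\nE(P:\nu)\psi\otimes\Phi$
has the leading term $a^{\nu+\mu-\rho_P}\psi^-_v(m)$. An element of $\DX$ acts
on a leading term through its image under the Harish-Chandra homomorphism for
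$P$, by \cite{BSan}, Lemma 4.12; compare the proof of \cite{BS1}, Lemma 14.1. So
$\cZ(\Lambda+\nu)$ multiplies this term by $b_+(\Lambda+\nu)$. Now
(\ref{e:claim}) follows from (E2).

Applying $I\otimes\Psi$ to (\ref{e:claim}) and using Lemma
\ref{l:translation}(b), we obtain (\ref{e:down}). By (E2), the formation of
Eisenstein integrals commutes with the $K$-equivariant map
$I\otimes\hinp\cdot{e_K}:V_\tau\otimes V_\pi\to V_\tau$. Apply this map to
(\ref{e:claim}), with $\psi$ replaced by the element $\psi^+$ with components
$\psi_v/(c_v\hinp{e_\mu}{e_K})$. The result is (\ref{e:up}).
\end{proof}

\section{The singular hyperplanes}\label{s:poles}
The aim of this section is the following theorem. We prove it first in split
rank one, then for $P$ minimal, and then in general.

\begin{thm}\label{t:poles}
There exist integers $N,d\ge1$ with the following property. For all $P$ and
$\tau$, every singular hyperplane of $\nE_\tau(P:\cdot)$ has the form
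$\inp\nu\alpha=c$, with $\alpha\in\Sigma(P)$ and $c\in\frac1N\Z$, and the pole
along it has order at most $d$.
\end{thm}

\begin{lemma}\label{l:rankone}
The theorem holds if $\Delta=\{\alpha\}$ and $\aq^*=\R\alpha$.
\end{lemma}

\begin{proof}
By (E4) we may take $P=P_0$. Write $\rho=\rho_P$, and let $\mu=4\rho=p\alpha$,
where $p$ is a positive integer. For $\psi\in\cA_{2,P}(\tau:\Lambda)$ put
$f_z=\nE(P:z\alpha)\psi$. The poles of $f_z$ are real, by (E3). By \cite{BS1},
\S8,
\begin{equation}\label{e:rankone}
f_z(mav)=\sum_\pm\sum_{k\ge0}a^{(\pm z-k)\alpha-\rho}\,q^\pm_k(z,m),
\qquad q_0^+(z,m)=\psi_v(m).
\end{equation}
Let $\Omega'$ be the Casimir operator of $[\fg,\fg]$. Substitution of
(\ref{e:rankone}) in the radial part of $\Omega'$ gives the usual recursion, see
\cite{BSex},
$$
B_k(z)\,q_k^+(z)=\sum_{j<k}A_{kj}(z)\,q_j^+(z).
$$
Here the $A_{kj}$ are polynomial in $z$. The operator $B_k(z)$ acts on the
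eigenspace of $\cA_2(X_{P,v}:\tau)$ with parameter $\Lambda'$ by the scalar
$$
\gamma(\Omega':\Lambda+z\alpha)-\gamma(\Omega':\Lambda'+(z-k)\alpha)
=(2kz-k^2)|\alpha|^2+|\Lambda_1|^2-|\Lambda'_1|^2,
$$
where the subscript $1$ denotes projection onto the span of $\Sigma(\fb)$. By
Lemma \ref{l:lattice}(a), the last two terms are rational with bounded
denominator. Hence the poles of $q_0^+,\dots,q_p^+$ have order at most $p$ and
lie in $\frac1N\Z$, for a fixed $N$.

Let $0<c\le p$, and let $d_c$ be the largest order of a pole at $c$ of these
coefficients, for all $v$. Let $g_j$ be the coefficient of $(z-c)^{-j}$ in the
Laurent series of $f_z$. It is smooth and $\DX$-finite, and it is given by a
Cauchy integral over a small circle around $c$. If $j>d_c$, the terms of
(\ref{e:rankone}) involving $q_0^+,\dots,q_p^+$ do not contribute to this
integral. The sum of the other terms is $O(a^{-\rho-\epsilon\alpha})$ on the
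circle, for some $\epsilon>0$. Thus $g_j$ is square integrable for $j>d_c$, and
by \cite{Bas}, Thm.~7.3, it belongs to $\cA_2(X:\tau)=\cA_{2,G}(\tau)$.

Suppose that $f_z$ has a pole of order $n>d_c$ at $c$. Then $g_n$ is a non-zero
eigenfunction with parameter $\Lambda+c\alpha$. By Lemma \ref{l:lattice}(a),
applied to the parabolic subgroup $G$, the number
$c|\alpha|^2=\inp{\Lambda+c\alpha}\alpha$ is rational with bounded denominator.
If we had $n>d_c+1$, the relation
$$
\big(\Omega-\gamma(\Omega:\Lambda+c\alpha)\big)g_{n-1}=2c|\alpha|^2g_n
$$
would contradict the fact that $\Omega$ is diagonalizable on $\cA_2(X:\tau)$.
After enlarging $N$, we conclude that the poles in $(0,p]$ lie in $\frac1N\Z$
and have order at most $p+1$.

Now fix $\Lambda$. For $c\in\R$, let $n(c)$ be the supremum over all $\tau$ and
$\psi\in\cA_{2,P}(\tau:\Lambda)$ of the order of the pole of $f_z$ at $c$. Let
$o_\pm(c)$ be the order of vanishing of $b_\pm(\Lambda+z\alpha)$ at $c$. By
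Proposition \ref{p:shift},
$$
n(c+p)\le n(c)+o_+(c),\qquad n(c)\le n(c+p)+o_-(c).
$$
By Lemmas \ref{l:translation} and \ref{l:lattice}(a), the polynomials
$b_\pm(\Lambda+z\alpha)$ are non-zero, and their zeros lie in $\frac1N\Z$ if $N$
is enlarged once more. Moreover, $\sum_co_\pm(c)\le\deg b_\pm$. Starting from
$(0,p]$ and moving in either direction, we see that $n(c)=0$ outside
$\frac1N\Z$, and that $n(c)\le p+1+\deg b_++\deg b_-$ for all $c$.
\end{proof}

The passage to higher rank rests on a result of van den Ban and Schlichtkrull,
which we now recall. Let $F\subset\Delta$, let ${}^*\aF$ be the orthocomplement
of $\aF$ in $\aq$, and let $\Sigma_F$ be the set of roots vanishing on $\aF$. A
Laurent functional at $\eta\in({}^*\aF^*)_\C$ is a linear functional on the
germs at $\eta$ of meromorphic functions with poles along
$\Sigma_F$-hyperplanes. On germs with a given denominator it is required to act
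by multiplication with that denominator, followed by a constant coefficient
differential operator and evaluation at $\eta$. Write $\nE(X_{F,v}:\zeta)$ for
the Eisenstein integral of $X_{F,v}$ attached to $P_0\cap M_F$, and
${}^\circ\cC_{F,v}$ for the space on which it acts. Then
$\cA_{2,P_0}(\tau)=\bigoplus_v{}^\circ\cC_{F,v}$.

\begin{lemma}[\cite{BS1}, Lemma 9.7 and Prop.~13.6]\label{l:laurent}
Every $\psi\in\cA_2(X_{F,v}:\tau)$ is a finite sum
$\psi=\sum_i\cL_i[\nE(X_{F,v}:\cdot)\psi_i]$, with Laurent functionals $\cL_i$
and $\psi_i\in{}^\circ\cC_{F,v}$. For every such expression of $\psi$,
$$
\nE(P_F:\nu)\psi=\sum_i\cL_i[\nE(P_0:\nu+\cdot\,)\psi_i].
$$
\end{lemma}

For $\psi=0$ this says that linear relations between the Eisenstein integrals of
$X_{F,v}$ induce the same relations on $X$.

\begin{lemma}\label{l:minimal}
Theorem \ref{t:poles} holds for $P=P_0$.
\end{lemma}

\begin{proof}
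Let $\beta\in\Delta$ and $F=\{\beta\}$. The coefficient of $(z-c)^{-j}$ in a
function of $z\beta$ is a Laurent functional. By Lemma \ref{l:laurent} with
$\psi=0$, the order of the pole of $\nE(P_0:\cdot)$ along $c\beta+\beta^\perp$ is
therefore at most the largest order of the poles of the $\nE(X_{F,v}:\cdot)$ at
$c\beta$. So Lemma \ref{l:rankone} takes care of the hyperplanes orthogonal to a
simple root.

The same argument applies to the functional equation (E4) of $X_{F,v}$ at a
generic point. It gives
$$
\nE(P_0:\lambda)=\nE(P_0:s_\beta\lambda)\,C_\beta(\lambda),
$$
where $C_\beta(\lambda)$ is a meromorphic function of $\inp\lambda\beta$ alone.
Let $\alpha$ be an indivisible positive root that is not simple, and choose
$\beta\in\Delta$ such that $s_\beta\alpha$ is positive and of smaller height.
Then $C_\beta$ is regular at the generic points of the hyperplane
$\inp\lambda\alpha=c$. The order of the pole along this hyperplane is thus at
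most the order along $\inp\lambda{s_\beta\alpha}=c$. Induction on the height
finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:poles}]
By (E4) we may assume that $P=P_F$. Let $N$ and $d$ be as in Lemma
\ref{l:minimal}, with $N$ also satisfying Lemma \ref{l:lattice}(a). Put
$W'=W_P(\fb)$. As in \cite{BS1}, \S14, we regard the parameters for $X_{F,v}$ as
elements of $\fb_\C^*$ orthogonal to $\aF^*$.

Let $\psi\in\cA_2(X_{F,v}:\tau)$ have parameter $\Lambda$, and express it as in
Lemma \ref{l:laurent}. By (E1) we may assume that $\nE(X_{F,v}:\zeta)\psi_i$ has
parameter $\Lambda_i+\zeta$, with $\Lambda_i\perp\aq^*$. If $\cL_i$ is supported
at $\eta_i$, the $i$-th summand is a generalized eigenfunction with parameter
$\Lambda_i+\eta_i$. The summands with $\Lambda_i+\eta_i\notin W'\Lambda$
therefore add up to zero, and we omit them. For the remaining ones,
$\inp{\eta_i}\alpha=\inp{\Lambda_i+\eta_i}\alpha\in\frac1N\Z$ for all
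$\alpha\in\Sigma$.

Let $p$ be a $W'$-invariant polynomial on the parameter space of $X_{F,v}$. Apply
the corresponding invariant differential operator to the expression for $\psi$,
and then use Lemma \ref{l:laurent} again. This gives
\begin{equation}\label{e:p}
p(\Lambda)\,\nE(P:\nu)\psi
=\sum_i\cL_i\big[p(\Lambda_i+\cdot\,)\,\nE(P_0:\nu+\cdot\,)\psi_i\big].
\end{equation}
By linearity, $p$ may be allowed to depend polynomially on $\nu$. Fix a point
$\nu_0$, let $S$ be the set of $\alpha\in\Sigma(P)$ with
$\inp{\nu_0}\alpha\in\frac1N\Z$, and take
$$
p(\lambda)=\prod_{\alpha\in S}\;\prod_{w,w'\in W'}
\inp{\nu-\nu_0+w\lambda-w'\Lambda}\alpha^d .
$$
If a singular hyperplane of $\nE(P_0:\cdot)$ passes through $\nu_0+\eta_i$ and is
orthogonal to a root outside $\Sigma_F$, then by Lemma \ref{l:minimal} it is
orthogonal to some $\alpha\in S$. The polynomial $p(\Lambda_i+\zeta)$ contains
the factor $\inp{\nu+\zeta-\nu_0-\eta_i}\alpha^d$, which cancels that pole.
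Near $(\nu_0,\eta_i)$, the function in square brackets in (\ref{e:p}) thus has
poles only along $\Sigma_F$-hyperplanes in the variable $\zeta$. It follows that
the right-hand side of (\ref{e:p}) is holomorphic at $\nu_0$.

Near $\nu_0$, the factor $p(\Lambda)$ is a non-vanishing function times a product
of at most $d|\Sigma||W'|^2$ factors $\inp{\nu-\nu_0}\alpha$, with $\alpha\in S$.
The theorem follows.
\end{proof}

\section{Tempered estimates uniform in the $K$-type}\label{s:tempered}
We now interpolate between the estimates furnished by (\ref{e:axis}) and the
shift relations. Polynomial factors will be removed with the following standard
lemma.

\begin{lemma}\label{l:division}
Let $p$ be a product of $m$ affine functions on $\C^r$ with non-zero linear
parts. If $h$ is holomorphic near the closed ball of radius $\varrho$ about
$\nu$, then $\|h(\nu)\|\le C\varrho^{-m}\max\|ph\|$, the maximum being taken over
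the ball. The constant depends only on the linear parts.
\end{lemma}

\begin{proof}
By iteration and restriction to a line, it suffices to take $r=1$, $\nu=0$ and
$p(z)=z-c$. Apply the maximum principle to $(\varrho-\bar cz/\varrho)h(z)$, which
has the same norm as $p(z)h(z)$ for $|z|=\varrho$.
\end{proof}

\begin{thm}\label{t:tempered}
There exist $0<\varepsilon\le1$ and $s_0>0$, and for each $u\in U(\fg)$ constants
$n$ and $C$, with the following property. For all $P$ and $\tau$, the function
$\nE_\tau(P:\cdot)$ is holomorphic for $|\Re\nu|<\varepsilon$, and there it
satisfies
$$
\|L_u\nE_\tau(P:\nu:x)\|\le
C\,\omega(\nu)^n(1+l(x))^n\,\Theta_0(x)\,e^{s_0|\Re\nu|\,l(x)},\qquad(x\in X).
$$
\end{thm}

\begin{rem}
With $\varepsilon$, $s_0$, $n$ and $C$ allowed to depend on $\tau$, this is
\cite{BS1}, Prop.~18.10.
\end{rem}

\begin{proof}
We may assume that $P$ is standard. By Lemma \ref{l:lattice}(b) it suffices to
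estimate $e(\nu)=\hinp{L_u\nE(P:\nu:x)\psi}\eta$, for unit vectors
$\psi\in\cA_{2,P}(\tau:\Lambda)$ and $\eta\in V_\tau$. If $\aP=0$, this is done by
(\ref{e:axis}). Otherwise, choose a basis $\mu_1,\dots,\mu_r$ of $\aP^*$
consisting of shifts, with polynomials $b^j_\pm$. Let $\Gamma$ be the convex hull
of the points $\pm\mu_j$, and put $m=\max|\mu_j|$.

By Theorem \ref{t:poles} there is a product $q$ of affine functions, independent
of $\tau$, such that $qe$ is holomorphic on the tube over a neighborhood of
$\Gamma$. By the same theorem and (E3), we can fix $\varepsilon\le1$, independent
of $\tau$, such that $e$ is holomorphic for $|\Re\nu|<3\varepsilon$ and such that
$\Gamma$ contains the ball of radius $3\varepsilon$. For $\nu_0\in i\aP^*$ put
\begin{gather*}
p(\nu)=q(\nu)\prod_jb^j_+(\Lambda+\nu-\mu_j)\,b^j_-(\Lambda+\nu),\\
h(\nu)=p(\nu)\,e(\nu)\,\exp\inp{\nu-\nu_0}{\nu-\nu_0},
\end{gather*}
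and let $M(\zeta)$ be the $L^2$-norm of $h$ on $\zeta+i\aP^*$, for
$\zeta\in\Gamma$. By (E3) and Lemma \ref{l:division}, $h$ decreases rapidly in the
tube over $\Gamma$. Hence $M(\zeta)$ is the $L^2$-norm of $e^\zeta$ times a
Euclidean Fourier transform of $h$. By H\"older's inequality, $M$ is
logarithmically convex.

Since $|\Lambda|\le C|\tau|$, any fixed polynomial in $\Lambda+\nu$ is bounded by
$C\omega(\nu)^n$. Also $\omega(\nu)\le\omega(\nu_0)(1+|\nu-\nu_0|)$. Thus
(\ref{e:axis}) gives
$$
M(0)\le A:=C\,\omega(\nu_0)^n\,\Theta_0(x).
$$
Next, apply $L_u$ to (\ref{e:up}) with $\nu$ imaginary, and to (\ref{e:down}) with
$\nu+\mu_j$ imaginary. By the Leibniz rule, the right-hand sides become sums of
products of three factors: a polynomial in $\Lambda+\nu$, a derivative of $\Phi$
or $\Psi$, and a derivative of an Eisenstein integral with imaginary parameter.
As $|\tau\otimes\pi|\le C|\tau|$, the estimate (\ref{e:axis}) yields
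$M(\pm\mu_j)\le A\,e^{m\,l(x)}$, after an increase of $C$ and $n$. By convexity,
$$
M(\zeta)\le A\,e^{s_0|\zeta|\,l(x)},\qquad(\zeta\in\Gamma),
$$
where $s_0$ depends only on the $\mu_j$.

Let $|\Re\nu_1|<\varepsilon$. Take $\nu_0=\nu_1-\Re\nu_1$ and
$\varrho=\varepsilon/(1+l(x))$. By the mean value inequality,
$|h|\le C\varrho^{-r/2}A\,e^{s_0|\Re\nu_1|l(x)}$ on the ball of radius $\varrho$
about $\nu_1$. The linear parts of the factors of $p$ are non-zero and independent
of $\Lambda$, by Lemma \ref{l:translation}. Lemma \ref{l:division} now gives the
asserted bound for $e(\nu_1)$.
\end{proof}

\section{Exponential decay of wave packets}\label{s:wave}
In this section we estimate wave packets of holomorphic functions, by following
the Eisenstein integral along finitely many directions. Fix a minimal $R\in\Ps$,
write $\rho=\rho_R$, and let $\bar\fa^+\subset\aq$ be its closed chamber.

We call $Y\in\bar\fa^+\setminus\{0\}$ {\em integral} if $\alpha(Y)$ and
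$\Lambda(wY)$ are integers for all $\alpha\in\Sigma$, $w\in W(\fb)$, and all
$\Lambda$ in the sets ${\rm L}_P(\tau)$. If the roots take rational values on
$Y\in\bar\fa^+\setminus\{0\}$, then $Y\in\aG+\sum_\beta\Q H_\beta$. By Lemma
\ref{l:lattice}(a), a positive multiple of $Y$ is then integral.

\begin{lemma}\label{l:ode}
Let $Y$ be integral. There is a finite set of elements $u_i\in U(\fg)$ such that,
for every eigenfunction $f$ with parameter $\lambda$, all $b\in\exp\bar\fa^+$ and
all $t\ge0$,
$$
\Big\|\prod_{w\in W(\fb)}\big(\partial_t-\lambda(wY)\big)\,
\big[a_t^\rho f(a_t)\big]\Big\|
\le e^{-t}a_t^\rho\sum_i\|L_{u_i}f(a_t)\|,\qquad a_t=b\exp tY .
$$
\end{lemma}

\begin{proof}
Write $\prod_w(T-wY)=\sum_jT^j\gamma(D_j)$, with $D_j\in\DX$, and choose
representatives $\tilde D_j\in U(\fg)$. Then $\sum_jY^j\gamma(D_j)=0$. The
expression to be estimated equals $a_t^\rho R_uf(a_t)$, where
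$u=\sum_j(Y+\rho(Y))^j\tilde D_j$.

Let $Q\supset R$ be the parabolic subgroup determined by $Y$; note that
$\rho(Y)=\rho_Q(Y)$. The isomorphism $\gamma$ is the composition of the projection
along $\bar\fn_QU(\fg)+U(\fg)\fh$, the shift by $\rho_Q$, and the Harish-Chandra
isomorphism of the Levi component; see \cite{Bps2}, \S2. Hence
$u\in\bar\fn_QU(\fg)+U(\fg)\fh$. Since $\fg={\rm Lie}(\bar R)+\fh$, the element
$u$ is congruent modulo $U(\fg)\fh$ to a finite sum of $\aq$-weight vectors
$u_i^\vee\in\bar\fn_QU({\rm Lie}(\bar R))$, where $\vee$ is the canonical
anti-automorphism. Their weights $-\xi_i$ satisfy $\xi_i\in\N\Sigma(R)$ and
$\xi_i(Y)\ge1$. Finally, $R_{u_i^\vee}f(a_t)=a_t^{-\xi_i}L_{u_i}f(a_t)$.
\end{proof}

Let $Y$ be integral and put $S=WY\cap\aP$. With the constants of Theorem
\ref{t:tempered}, fix $0<\varepsilon_Y\le\varepsilon$ such that
$(1+s_0)\varepsilon_Y|Y|\le\frac14$. For $b\in\exp\bar\fa^+$ and
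$\Lambda\in{\rm L}_P(\tau)$, let $E(\nu,t)$ be the restriction of
$a_t^\rho\nE(P:\nu:a_t)$ to $\cA_{2,P}(\tau:\Lambda)$.

\begin{prop}\label{p:constant}
There are functions $c_Z$, $Z\in S$, holomorphic for $|\Re\nu|<\varepsilon_Y$,
such that
\begin{equation}\label{e:remainder}
\Big\|E(\nu,t)-\sum_{Z\in S}e^{t\nu(Z)}c_Z(\nu)\Big\|
\le C\omega(\nu)^n(1+|\log b|)^n\,e^{-t/2}
\end{equation}
for $\nu\in i\aP^*$ and $t\ge0$, and
\begin{equation}\label{e:cZ}
\|c_Z(\nu)\|\le C\omega(\nu)^n(1+|\log b|)^n\,e^{s_0\varepsilon_Y|\log b|}
\end{equation}
for $|\Re\nu|\le\varepsilon_Y/2$. The constants are independent of $b$.
\end{prop}

\begin{proof}
Let $|\Re\nu|<\varepsilon_Y$. In this proof we call a quantity {\em controlled} if
it is holomorphic in $\nu$ and bounded by
$C\omega(\nu)^n(1+|\log b|)^ne^{s_0|\Re\nu||\log b|}$. Let $\cB$ be the Banach
space of continuous operator valued functions on $[0,\infty)$ with the norm
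$\sup_te^{t/2}\|h(t)\|$. Put $z_w=(\Lambda+\nu)(wY)$. By Theorem \ref{t:tempered}
and Lemma \ref{l:ode}, the element $\prod_w(\partial_t-z_w)E$ of $\cB$ is
controlled, and so is each derivative of $E$ at $t=0$.

We have $|z_w|\le C\omega(\nu)$, and $\Re z_w$ lies within $\frac14$ of the integer
$\Lambda(wY)$. Write $\prod_w(\partial_t-z_w)=p^-p^+$, where $p^+$ consists of the
factors with $\Lambda(wY)\ge0$. If $\Re z\le-\frac34$, variation of constants gives
$$
\|g\|_\cB\le\|g(0)\|+4\,\|(\partial_t-z)g\|_\cB .
$$
Applying this to the factors of $p^-$ one at a time, we see that $p^+E$ is a
controlled element of $\cB$. If $\Re z\ge-\frac14$, the operator
$I_zh(t)=-\int_t^\infty e^{z(t-t')}h(t')\,dt'$ has norm at most $4$ on $\cB$, and
$\partial_tI_z=zI_z+1$. Let $E_1$ be obtained from $p^+E$ by applying $I_z$ for
each factor $\partial_t-z$ of $p^+$. Then $E_1$ and its derivatives up to the order
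of $p^+$ are controlled in $\cB$. The difference $E_0=E-E_1$ satisfies $p^+E_0=0$.
Hence each derivative of $E_0$ at $t=0$ is controlled.

For imaginary $\nu$, the function $E_0$ is an exponential polynomial in $t$ whose
exponents have non-negative real part. Such a function vanishes if it tends to
zero at infinity. It therefore follows from (E5) that, for generic imaginary
$\nu$,
\begin{equation}\label{e:Ezero}
E_0(\nu,t)=\sum_{Z\in S}e^{t\nu(Z)}c_Z(\nu)
\end{equation}
with certain coefficients $c_Z(\nu)$. Put $\pi_Z(\nu)=\prod_{Z'\ne Z}\nu(Z-Z')$.
Then $\pi_Zc_Z$ is the value at $t=0$ of
$\prod_{Z'\ne Z}(\partial_t-\nu(Z'))E_0$. Thus $c_Z$ extends meromorphically, and
$\pi_Zc_Z$ is controlled.

We show that $c_Z$ has no poles. Let $\chi\in C_c^\infty(i\aP^*)$ be supported in
the set of generic points, and let $\psi$ be a unit vector. Apply
(\ref{e:Jpoint}) at $x=a_t$ to $\varphi(\nu)=\chi(\nu)e^{-t\nu(Z)}\psi$, and let
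$t\to\infty$. By the Riemann--Lebesgue lemma,
$$
\Big\|\int\chi(\nu)\,c_Z(\nu)\psi\,d\nu\Big\|\le C\,\|\omega^n\chi\| .
$$
Hence $c_Z$ is locally square integrable on $i\aP^*$. This rules out a pole along
any of the hyperplanes $\nu(Z-Z')=0$, since each of them meets $i\aP^*$ in real
codimension one. Now (\ref{e:cZ}) follows from Lemma \ref{l:division}. By
continuity (\ref{e:Ezero}) holds for all imaginary $\nu$, and (\ref{e:remainder})
is the estimate for $E_1$.
\end{proof}

\begin{thm}\label{t:decay}
There exist $\delta>0$, $n$ and $C$ such that, for all $P$ and $\tau$, and for every
entire $\cA_{2,P}(\tau)$-valued function $\varphi$ that decreases rapidly in the
tube $|\Re\nu|\le1$,
$$
\|e^{\delta l}\cJ_P\varphi\|\le C\sup_{|\Re\nu|\le1}\omega(\nu)^n\|\varphi(\nu)\| .
$$
\end{thm}

\begin{proof}
Denote the supremum by $A$. By Lemma \ref{l:lattice}(b) we may assume that
$\varphi$ takes its values in one space $\cA_{2,P}(\tau:\Lambda)$. It suffices to
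show, for each minimal $R$, that
\begin{equation}\label{e:decay}
a^\rho\|\cJ_P\varphi(a)\|\le CA\,e^{-2\delta|\log a|},\qquad(a\in\exp\bar\fa^+).
\end{equation}

There is a finite set of integral elements such that every $a\in\exp\bar\fa^+$ can
be written as
$$
a=b\exp tY,\qquad b\in\exp\bar\fa^+,\quad t\ge0,\quad|\log b|\le t|Y|/4s_0,
$$
with $Y$ in this set. To see this, use coordinates with respect to the fundamental
coweights and a basis of $\aG$. Rescale $\log a$ to a large fixed length, and round
its coordinates down to integers. The result is rational and ranges over a finite
set, and the error lies in a bounded part of $\bar\fa^+$.

Insert Proposition \ref{p:constant} in the integral defining $\cJ_P\varphi(a)$. If
$n$ is large enough, the remainder (\ref{e:remainder}) contributes at most
$CA(1+t)^ne^{-t/2}$. In the term indexed by $Z$, move the domain of integration to
$\zeta+i\aP^*$, where $|\zeta|=\varepsilon_Y/2$ and
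$\zeta(Z)=-\varepsilon_Y|Y|/2$. This choice is possible because $Z\in\aP$ and
$|Z|=|Y|$. By (\ref{e:cZ}), the term is at most
$$
CA\,(1+t)^n\,e^{s_0\varepsilon_Y|\log b|-\varepsilon_Yt|Y|/2}
\le CA\,(1+t)^n\,e^{-\varepsilon_Yt|Y|/4}.
$$
Since $|\log a|\le Ct$, this proves (\ref{e:decay}).
\end{proof}

\section{Weighted estimates for the Fourier transforms}\label{s:weighted}
The estimates of the last two sections lose unspecified powers of $\omega$. In this
section we combine them with (E6), which loses nothing, to obtain precise estimates
with polynomial weights.

For a square integrable function $\varphi$ on $i\aP^*$, let $\hat\varphi(Y)$,
$Y\in\aP$, be its unitary Euclidean Fourier transform, and put
$\|\varphi\|_{H^k}=\|(1+|Y|)^k\hat\varphi\|$. If $r$ is a non-negative function, we
write $\|g\|_{r>T}$ for the $L^2$-norm of $g$ over the set where $r>T$. Then
\begin{equation}\label{e:layer}
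\|r^kg\|^2=2k\int_0^\infty T^{2k-1}\,\|g\|_{r>T}^2\,dT .
\end{equation}

\begin{thm}\label{t:weighted}
For every real $k>0$ there is a constant $C_k$ such that, for all $P$ and $\tau$, all
$f\in L^2(X:\tau)$ and all $\varphi\in L^2(i\aP^*)\otimes\cA_{2,P}(\tau)$,
\begin{align}
\|\cF_Pf\|_{H^k}&\le C_k\big(\|(1+l)^kf\|+\|(\log\omega)^k\cF_Pf\|\big),
\label{e:Fk}\\
\|(1+l)^k\cJ_P\varphi\|&\le
C_k\big(\|\varphi\|_{H^k}+\|(\log\omega)^k\varphi\|\big).\label{e:Jk}
\end{align}
\end{thm}

\begin{proof}
By (\ref{e:layer}) it is enough to find constants $M$ and $C$ such that, for
$T\ge1$,
\begin{align}
\|\widehat{\cF_Pf}\|_{|Y|>MT}&\le
\|f\|_{l>T}+\|\cF_Pf\|_{\log\omega>T}+Ce^{-T}\|f\|,\label{e:Ftail}\\
\|\cJ_P\varphi\|_{l>MT}&\le
\|\hat\varphi\|_{|Y|>T}+\|\varphi\|_{\log\omega>T}+Ce^{-T}\|\varphi\|.
\label{e:Jtail}
\end{align}

The inequality (\ref{e:Ftail}) is trivial if $|\tau|>e^T$, so assume that
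$|\tau|\le e^T$. Let $f_T$ be the restriction of $f$ to the set $l\le T$, extended by
zero, and put
$$
m_T(\nu)=\exp\big(e^{-3T}\inp\nu\nu\big),\qquad g_T=m_T\,\cF_Pf_T .
$$
On $i\aP^*$ we have $0\le m_T\le1$, and $1-m_T\le e^{-T}$ where $\omega\le e^T$. By
(E6),
$$
\|\cF_Pf-g_T\|\le\|f\|_{l>T}+\|\cF_Pf\|_{\log\omega>T}+e^{-T}\|f\| .
$$
By Theorem \ref{t:tempered}, $\cF_Pf_T$ is holomorphic for $|\Re\nu|<\varepsilon$,
and it is bounded there by $C\omega^ne^{CT}\|f\|$. The $L^2$-norm of $g_T$ on
$\zeta+i\aP^*$ is therefore at most $Ce^{CT}\|f\|$ for $|\zeta|<\varepsilon$. Hence
$\|e^{\varepsilon'|Y|}\hat g_T\|\le Ce^{CT}\|f\|$ for a fixed $\varepsilon'>0$. If $M$
is large, then $\|\hat g_T\|_{|Y|>MT}\le Ce^{-T}\|f\|$, and (\ref{e:Ftail}) follows.

For (\ref{e:Jtail}), choose a smooth function $\chi:\aP\to[0,1]$ that equals $1$ for
$|Y|\le1$ and $0$ for $|Y|\ge2$. Let $\varphi'$ be the restriction of $\varphi$ to the
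set $\omega\le e^T$, extended by zero, and define $\varphi_T$ by
$\hat\varphi_T(Y)=\chi(Y/T)\hat\varphi'(Y)$. Then
$$
\|\cJ_P(\varphi-\varphi_T)\|\le\|\varphi-\varphi_T\|
\le\|\hat\varphi\|_{|Y|>T}+\|\varphi\|_{\log\omega>T}.
$$
The function $\varphi_T$ is the convolution of $\varphi'$ with an entire function.
For $|\Re\nu|\le1$ the latter is bounded by $C_je^{CT}(1+|\nu|)^{-j}$, for every $j$.
If $\nu'$ lies in the support of $\varphi'$, then $\omega(\nu)\le e^T(1+|\nu-\nu'|)$.
Thus $\varphi_T$ decreases rapidly in the tube $|\Re\nu|\le1$, and by the
Cauchy--Schwarz inequality $\omega^n\|\varphi_T\|\le Ce^{CT}\|\varphi\|$ pointwise in
that tube. Theorem \ref{t:decay} gives
$\|\cJ_P\varphi_T\|_{l>MT}\le Ce^{(C-\delta M)T}\|\varphi\|$. For large $M$ this
proves (\ref{e:Jtail}).
\end{proof}

\begin{rem}
In (\ref{e:Jk}) the logarithm cannot be replaced by a function of slower growth. Let
$X$ be the Riemannian hyperbolic plane and $\tau$ the $j$-th character of the rotation
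group. Fix a non-zero $\varphi\in C_c^\infty$ supported in one half of $i\aq^*$, and put
$f=\cJ_{P_0}\varphi$. Then $\|f\|$ and $\hinp{-\Omega f}f$ are positive and independent
of $j$. In polar coordinates one sees that
$\hinp{-\Omega f}f\ge c\,j^2\|e^{-c'l}f\|^2$. For large $j$, half of the mass of $f$
therefore lies in a region $l\ge c''\log|j|$. So $\|(1+l)^kf\|$ grows at least like
$(\log|j|)^k$.
\end{rem}

\section{The Plancherel theorem for Schwartz functions}\label{s:main}
It remains to collect the $K$-types. For $\vartheta\in\widehat K$, let
$\tau_\vartheta$ be the right regular representation of $K$ in the
$\vartheta$-isotypic subspace of $L^2(K)$. For $f\in L^2(X)$, let $f_\vartheta(x)$ be
the component of $k\mapsto f(kx)$ in that subspace. The map $f\mapsto(f_\vartheta)$ is
unitary from $L^2(X)$ onto the Hilbert sum of the spaces $L^2(X:\tau_\vartheta)$. It
commutes with $\cD$ and with multiplication by $l$, and it maps the $K$-finite Schwartz
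functions onto the algebraic sum of the spaces $\cC(X:\tau_\vartheta)$. Put
$$
\cH_P=\widehat{\bigoplus_{\vartheta\in\widehat K}}\;\cA_{2,P}(\tau_\vartheta)
\;\simeq\;\bigoplus_{v\in\PW}{\rm Ind}_{K\cap M_P}^K\,L^2_{\rm d}(X_{P,v}),
$$
where $L^2_{\rm d}$ denotes the discrete part. Summation over $\vartheta$ defines
operators
$$
\cF_P:L^2(X)\to L^2(i\aP^*,\cH_P),\qquad \cJ_P=\cF_P^*,
$$
and unitary operators $C^\circ_{P|P}(s:\nu)$ on $\cH_P$. This $\cF_P$ is the Fourier
transform of \cite{BS2}. The $L^2$-assertions of (E6) carry over to these operators. So
do (\ref{e:Fk}) and (\ref{e:Jk}), since their constants do not depend on $\vartheta$;
here $\omega$ acts on the summand of index $\vartheta$ by $|\tau_\vartheta|+|\nu|$.

By (E1), the operator $\cD$ corresponds under $\cF_P$ to the multiplier
$$
1+|\nu|^2+|\rho_\fb|^2-|\Lambda|^2+2\,\tau_\vartheta(\Omega_K)
\qquad\hbox{on }\cA_{2,P}(\tau_\vartheta:\Lambda).
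$$
By Lemma \ref{l:lattice}(b), this multiplier lies between $C^{-1}\omega^2$ and
$C\omega^2$. In particular,
\begin{equation}\label{e:DF}
\|\omega^{2k}\cF_Pf\|\le C_k\|\cD^kf\|,\qquad(f\in\cC(X),\ k\in\N).
\end{equation}

Let $\cH_P^\infty$ be the space of $K$-smooth vectors in $\cH_P$. We define
$\cS_P=\cS(i\aP^*,\cH_P^\infty)$ to be the Fr\'echet space of smooth functions
$\varphi:i\aP^*\to\cH_P^\infty$ for which
$$
\sup_\nu\|\omega(\nu)^k\,\partial\varphi(\nu)\|<\infty
$$
for all $k\in\N$ and all constant coefficient differential operators $\partial$. By the
Sobolev inequality, the suprema may be replaced by $L^2$-norms. Let $\cS_P^{W(\aP)}$ be
the closed subspace defined by (\ref{e:symmetry}).

\begin{lemma}\label{l:norms}
The topology of $\cC(X)$ is defined by the norms $\|(1+l)^kf\|+\|\cD^kf\|$, and that of
$\cS_P$ by the norms $\|\varphi\|_{H^k}+\|\omega^k\varphi\|$, for $k\in\N$.
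\end{lemma}

\begin{proof}
These norms are continuous. Conversely, let $Z\in\fg$ and $0<h\le1$. Taylor's formula
for $t\mapsto L_{\exp tZ}f$ gives
$$
\|L_Zf\|_{l>T}\le2h^{-1}\|f\|_{l>T-C}+h\,\|L_Z^2f\| .
$$
Take $h=(1+T)^{-k-1}$ and use (\ref{e:layer}). Together with the same inequality over all
of $X$, for $h=1$, this yields
$$
\|(1+l)^kL_Zf\|\le C\big(\|(1+l)^{2k+2}f\|+\|L_Z^2f\|\big).
$$
The assertion for $\cC(X)$ now follows by induction on the order of the derivative and
Lemma \ref{l:sobolev}. For $\cS_P$ use the same argument, with the translations of
$i\aP^*$ in place of $G$ and with $\omega$ in place of $l$.
\end{proof}

Let $L^2_P(X)$ be the image of $\cJ_P$ in $L^2(X)$, and put
$\cC_P(X)=\cC(X)\cap L^2_P(X)$.

\begin{thm}\label{t:main}
Let ${\bf P}_\sigma$ be a set of representatives for the classes of associated parabolic
subgroups in $\Ps$.
\begin{enumerate}
\item[\rm(a)] For every $P\in\Ps$, the transforms restrict to continuous linear maps
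$\cF_P:\cC(X)\to\cS_P$ and $\cJ_P:\cS_P\to\cC(X)$.
\item[\rm(b)] The Schwartz space is the orthogonal and topological direct sum
$$
\cC(X)=\bigoplus_{P\in{\bf P}_\sigma}\cC_P(X).
$$
The projection onto $\cC_P(X)$ is $[W:W_P^*]\,\cJ_P\cF_P$, and $\cC_P(X)=\cJ_P(\cS_P)$.
\item[\rm(c)] The map $f\mapsto(\cF_Pf)$ is a topological linear isomorphism
$$
\cC(X)\;\longrightarrow\;\bigoplus_{P\in{\bf P}_\sigma}\cS_P^{W(\aP)},
$$
with inverse $(\varphi_P)\mapsto\sum_P[W:W_P^*]\,\cJ_P\varphi_P$.
\end{enumerate}
\end{thm}

\begin{rem}
Restricted to functions with finitely many prescribed $K$-types, the theorem reduces to
\cite{BS1}, Thm.~23.1, together with the description of the image of $\cF_P$ in
\cite{BS1}, \S22; see also \cite{Del}, Thm.~2. In the case of the group, part (c) is the
analogue of the theorem of \cite{Art} for the normalized transform. By transposition, (c)
also describes the Fourier transforms of all tempered distributions on $X$.
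\end{rem}

\begin{proof}
By (E6), $\cF_P$ maps the $K$-finite vectors of $\cC(X)$ to those of $\cS_P$, and $\cJ_P$
maps in the opposite direction. In view of Lemma \ref{l:norms}, the first map is
continuous by (\ref{e:DF}) and (\ref{e:Fk}), and the second by (\ref{e:DJ}) and
(\ref{e:Jk}). The $K$-finite vectors are dense in both Fr\'echet spaces, so both maps
extend continuously. The extensions agree with the $L^2$-transforms, because the
Fr\'echet spaces embed continuously in the $L^2$-spaces. This proves (a).

By (E6), the operators $[W:W_P^*]\cJ_P\cF_P$ are the orthogonal projections onto the
mutually orthogonal spaces $L^2_P(X)$, and their sum is the identity. By (a) they act
continuously on $\cC(X)$. This gives (b).

Both maps in (c) are well defined and continuous, by (a) and (E6). Their composition on
$\cC(X)$ is the identity, by (\ref{e:inversion}). The composition in the other order is
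the identity as well, since $\cF_Q\cJ_P=0$ for distinct $P,Q\in{\bf P}_\sigma$, and since
$[W:W_P^*]\cF_P\cJ_P$ fixes every function that satisfies (\ref{e:symmetry}).
\end{proof}

Finally, the correspondence between decay and smoothness holds for each order separately.
Here $\cD$ denotes the self-adjoint closure of $\cD$ in $L^2(X)$.

\begin{cor}
Let $k>0$, and let $f\in L^2(X)$ lie in the domain of $(\log\cD)^k$. Then $(1+l)^kf$ is
square integrable if and only if $\|\cF_Pf\|_{H^k}<\infty$ for all $P\in{\bf P}_\sigma$.
\end{cor}

\begin{proof}
Since the multiplier of $\cD$ is comparable to $\omega^2$, the hypothesis implies that
$(\log\omega)^k\cF_Pf$ is square integrable for every $P$. One implication is then
(\ref{e:Fk}). The other follows from (\ref{e:Jk}) and (\ref{e:inversion}).
\end{proof}

\end{document}
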